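\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title[Unlikely intersections for curves in abelian schemes]{Unlikely intersections for curves in abelian schemes: a short proof}
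\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G50, 11U09, 14K05}
\keywords{unlikely intersections, abelian schemes, heights, interpolation determinants}

\begin{document}

\begin{abstract}
Let $\cC$ be an irreducible curve in an abelian scheme over a curve, all defined over a number field. Barroero and Capuano proved that $\cC$ meets the union of the flat subgroup schemes of codimension at least $2$ in a finite set, unless it lies in a proper subgroup scheme after a finite base change. We give a short proof of the full statement, isotrivial case included, which assumes none of the special cases on which the original proof is built. One interpolation determinant replaces the lower bounds for N\'eron--Tate heights, the Mordell conjecture replaces the generalized Vojta inequality, and no theorem of Ax--Schanuel type is needed.
\end{abstract}

\maketitle

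\section{Introduction}

Consider the points with abscissas $2$ and $3$ on the Legendre curve $y^2=x(x-1)(x-\lambda)$. Each of them is torsion for infinitely many complex values of $\lambda$, but Masser and Zannier \cite{MZ10} discovered that they are torsion together only finitely often. They eventually extended this to torsion points on a curve in any abelian scheme over the algebraic numbers \cite{MZ20}. Barroero and Capuano passed from torsion to arbitrary linear relations, first in products of elliptic schemes \cite{BC16,BC17} and then in general \cite{BC20}. The purpose of this article is to give a simpler proof of their general theorem.

Let $S$ be a smooth irreducible curve and $\cA\to S$ an abelian scheme of relative dimension $g\geq 2$. As in \cite{BC20}, a \emph{subgroup scheme} is a closed, possibly reducible, subvariety of $\cA$ containing the zero section and stable under the group operations. It is \emph{flat} if each of its components dominates $S$.

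\begin{theorem}[\cite{BC20}, Theorem 1.1]\label{thm:main}
Let $\cC\subseteq\cA$ be an irreducible curve, with $S$, $\cA$ and $\cC$ defined over a number field $k$. Assume that, for every finite cover $S'\to S$, no component of $\cC\times_SS'$ lies in a proper subgroup scheme of $\cA\times_SS'$. Then only finitely many points of $\cC(\C)$ belong to a flat subgroup scheme of $\cA$ of codimension at least $2$.
\end{theorem}

The proof in \cite{BC20} distinguishes four cases. Two are the main results of \cite{BC16} and \cite{BC17}. The isotrivial case is a theorem of Habegger and Pila \cite{HP}, which rests on a height bound that R\'emond \cite{Rem} obtained from his generalized Vojta inequality. The last case, that of a power of a simple abelian scheme, combines the semi-rational counting theorem of \cite{HP}, Bertrand's algebraic independence theorem \cite{Ber}, and an induction on abelian subvarieties based on David's height lower bound \cite{Dav}.

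Some other approaches have appeared recently. Barroero, Capuano, Ge and Tropeano \cite{BCGT} treat subvarieties of any dimension and recover Theorem \ref{thm:main} when $\cA$ has no constant part. They use Ge's bounded height theorem, estimates of Gaudron and R\'emond, semi-rational counting and mixed Ax--Schanuel. For a curve in a constant abelian variety onto which its Jacobian surjects, Dogra and Pandit \cite{DP} bound the degrees of the points by $p$-adic methods and quote the height bound. Proofs of far more general forms of the Zilber--Pink conjecture have been announced in \cite{OA1,OA2}; we have not examined these preprints and do not use them.

We stay within the strategy of Pila and Zannier \cite{PZ}, but give a direct argument for each step. After a base change $\cC$ is a section $P$, and the points in question are the zeros $s$ of the sections $\phi P$, where $\phi$ is an endomorphism of rank at least $2$.

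First, all conjugates of $s$ are zeros of the \emph{same} section $\phi P$. We therefore treat $\phi$ as a parameter rather than as a point to be counted. The ordinary Pila--Wilkie theorem then bounds the number of zeros in a disc by $O(\|\phi\|^\epsilon)$, once we know that the Betti coordinates of a single section contain no algebraic arc. This follows from a short monodromy argument in the spirit of Andr\'e \cite{And} (Sections \ref{sec:periods} and \ref{sec:count}).

Second, if $s$ has bounded height and degree $d$, then $\|\phi\|$ can be taken polynomial in $d$ (Section \ref{sec:small}). By Dirichlet's theorem it suffices to show that a non-zero point of very small height cannot be very close to the origin. Sharper bounds for small points are known \cite{Mas,Dav,BG,GR}, but this one follows from an interpolation determinant in the style of Laurent \cite{Lau}, with no zero estimate and no obstructing subvarieties. The entries are products of coordinates of $x,2x,4x,\dots$. The idea of spanning spaces of sections by such products of iterates is due to Baker \cite{Bak} and, in higher dimension, to Looper \cite{Loo}, who applied it to Lehmer-type bounds.

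Third, the height of $s$ is bounded (Section \ref{sec:height}). Away from the constant part this is Silverman's theorem. On the constant part we subtract from $s$ one of its conjugates, an idea used for tori by Bombieri, Habegger, Masser and Zannier \cite{BHMZ}. A variant of Mumford's gap principle \cite{Mum}, with a compactness argument of the kind found in \cite{Rem,Hab}, then leaves only the rational points of a curve of genus at least $2$.

Beyond textbook material, we use the Pila--Wilkie theorem, Silverman's theorems on heights in families, the Lang--N\'eron theorem, Deligne's basic results on the monodromy of abelian schemes, and Faltings's theorem on curves. Each is stated where it is needed. The last one is itself a consequence of Theorem \ref{thm:main} (Remark \ref{rem:mordell}), so some input of that depth is unavoidable.

\section{Reduction to a section}\label{sec:red}

We view $k$ and $\Qbar$ inside $\C$. We may enlarge $k$, remove finitely many points from $S$, and pass to a finite cover of $S$. The \emph{rank} of an endomorphism is the relative dimension of its image.

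The union of a fiber and the zero section is a proper subgroup scheme, so $\cC$ dominates $S$. After a base change we may thus assume that $\cC$ is the image of a section $P$, and that all endomorphisms of the geometric generic fiber are defined over $k(S)$. They extend to $\cA$ and form a ring $R$. The hypothesis on $\cC$ gives
\begin{equation}\label{eq:free}
\phi P\neq 0\quad\text{for every non-zero }\phi\in R.
\end{equation}
A flat subgroup scheme is the closure of its generic fiber. If it has codimension at least $2$, then by Poincar\'e reducibility it is killed by some $\phi\in R$ of rank at least $2$. So the points of interest lie above
\[
\Sigma=\{s\in S(\C):\ \phi P(s)=0\text{ for some }\phi\in R\text{ with }\rk\phi\geq2\}.
\]
By \eqref{eq:free} this is a set of algebraic points, and it is stable under conjugation over $k$.

After a further base change there is an isogeny $\lambda:\cA\to\cA_0\times_S\cA_1$, where $\cA_0=A_0\times S$ is constant and $\cA_1$ has no constant part over any finite cover of $S$. Choose an isogeny $\mu$ in the other direction such that $\mu\lambda$ is an integer. The maps $\phi\mapsto\lambda\phi\mu$ and $\phi'\mapsto\mu\phi'\lambda$ preserve ranks, so replacing $P$ by $\lambda P$ preserves \eqref{eq:free} and can only enlarge $\Sigma$. Hence Theorem \ref{thm:main} follows from the next statement.

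\begin{theorem}\label{thm:section}
If $\cA=\cA_0\times_S\cA_1$ is as above and $P$ satisfies \eqref{eq:free}, then $\Sigma$ is finite.
\end{theorem}

We keep these hypotheses from now on. Take a symmetric very ample line bundle $L_0$ on the generic fiber, put $L=L_0^{4g+1}$, and choose a basis $\sigma_0,\dots,\sigma_N$ of $H^0(L)$ with $\sigma_0$ non-zero at the origin. Shrinking $S$, we arrange that these data extend to $\cA$ and have the same properties on every fiber, that the Lie algebra of $\cA/S$ is trivialized, and that $S$ is closed in an affine space. We write $h$ for the absolute logarithmic Weil height, both on $S$ and on the fibers $\cA_s\subseteq\mathbb{P}^N$, and $\hh$ for the N\'eron--Tate height of $L$, a quadratic form on $\cA_s(\Qbar)\otimes\Q$. The Silverman--Tate theorem \cite[Theorem A]{Sil} says that
\begin{equation}\label{eq:ST}
|\hh(x)-h(x)|\ll h(s)+1\qquad\text{for }s\in S(\Qbar),\ x\in\cA_s(\Qbar).
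\end{equation}

We shall normalize relations as follows. Let $E$ be the endomorphism ring of a polarized abelian variety or abelian scheme. The algebra $E_\R=E\otimes\R$ acts on the Lie algebra of a complex fiber, and the Rosati involution $\dagger$ is the adjoint for the Hermitian form of the polarization. For $\alpha\in E_\R$, let $\rk\alpha$ be the complex rank of this action, and let $\|\alpha\|^2$ be the trace of $\alpha^\dagger\alpha$ on $H_1$. Neither depends on the fiber. A \emph{projector} is an element $e\in E_\R$ with $e=e^2=e^\dagger$.

\begin{lemma}\label{lem:proj}
The projectors of rank at least $2$ form a compact set, and all elements of $E_\R$ close enough to this set have rank at least $2$. For every $\phi\in E$ there is a projector $e\in E_\Q\phi$ with $\rk e=\rk\phi$.
\end{lemma}

\begin{proof}
A projector satisfies $\|e\|^2=2\rk e$, so the set is closed and bounded. Having rank at least $2$ is an open condition. For the last claim, note that $\phi^\dagger\phi$ is self-adjoint and has the same kernel as $\phi$ on the Lie algebra. Let $p\in\Q[t]$ be its minimal polynomial, with the factor $t$ removed if it occurs. Then $e=1-p(\phi^\dagger\phi)/p(0)$ is as required.
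\end{proof}

\section{Periods and monodromy}\label{sec:periods}

By a \emph{disc} we mean a closed disc $D$ in a coordinate chart of $S(\C)$. On a neighborhood of $D$ choose a holomorphic $g\times2g$ matrix $\omega(s)$ whose columns are a basis of the period lattice of $\cA_s$. We can write
\[
P(s)=\exp_s(\omega(s)u(s)),
\]
where the vector $u(s)\in\R^{2g}$ of Betti coordinates is real analytic near $D$. The basis identifies $H_1(\cA_s,\Q)$ with $V=\Q^{2g}$, on which $R$ acts by integer matrices, and $\phi u$ gives Betti coordinates of $\phi P$. The decomposition of $\cA$ induces $V=V_0\oplus V_1$.

We need the following classical facts. Recall that extending constants from $\Qbar$ to $\C$ changes neither $R$ nor the constant part (see \cite{Con}).
\begin{enumerate}
\item[(a)] The monodromy representation on $V$ is semisimple \cite[4.2.6]{Del}. Hence all representations of the Zariski closure of its image are semisimple.
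\item[(b)] A vector of $V$ with finite monodromy orbit lies in $V_0$. This is the theorem of the fixed part \cite[4.1.2, 4.4.3]{Del}, applied on a finite cover of $S$.
\item[(c)] An endomorphism of $V$ which commutes with monodromy and is $\C$-linear on the Lie algebra of every fiber belongs to $R_\Q$ \cite[4.4.3]{Del}.
\item[(d)] The group $\cA(\C(S))/A_0(\C)$ is finitely generated (Lang--N\'eron; see \cite{Con}).
\end{enumerate}

\begin{lemma}\label{lem:arc}
Let $\phi\in R$ have rank at least $2$, and suppose that $\phi P$ has a zero in $S(\C)$. If $Y\subseteq\C^{2g}$ is an algebraic set of dimension at most $1$, then $\phi u(s)\in Y$ for only finitely many $s\in D$.
\end{lemma}

\begin{proof}
The function $z=\omega\phi u$ is a holomorphic logarithm of $\phi P$. Continuation along a loop replaces $(\omega,z)$ by $(\omega\rho,z+\omega c)$, that is, it multiplies $(\omega,z)$ on the right by a matrix
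\[
\begin{pmatrix}\rho&c\\0&1\end{pmatrix},\qquad\rho\in\GL_{2g}(\Z),\quad c\in\Z^{2g}.
\]
Let $G$ be the Zariski closure over $\Q$ of the group of these matrices. Its elements with $\rho=1$ form a normal subgroup, given by a monodromy-stable subspace $W\subseteq V$. The action of $G$ on $(V/W)\oplus\Q$ factors through $G/W$, so by (a) the subspace $V/W$ has a stable complement. This means that there is $y\in V$ with
\begin{equation}\label{eq:fixed}
\rho y+c-y\in W\qquad\text{for every loop.}
\end{equation}

We claim that $\dim W\neq1$. Otherwise monodromy acts on $W$ by $\pm1$, and $W\subseteq V_0$ by (b). By \eqref{eq:fixed}, the $V_0$-components of the vectors $c$ then lie in $W$. They span the image of $H_1(S,\Q)$ under the first component $S\to A_0$ of $\phi P$. This image has even dimension, being the homology of the image in $A_0$ of the Jacobian of the smooth completion of $S$. So it is zero. Thus $c\in V_1$ on all of $G$, and $W\subseteq V_0\cap V_1=0$, a contradiction.

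Now suppose that $\phi u(s)\in Y$ for infinitely many $s\in D$. Let $Z$ be the Zariski closure of $(\omega,z)(D)$. By analytic continuation, $Z$ is irreducible and stable under $G(\C)$, and every infinite subset of $D$ has Zariski dense image in $Z$. Hence the constructible set of all pairs $(\omega',z')$ with $z'\in\omega'Y$ contains a dense open subset $U$ of $Z$. For all but finitely many $s\in D$, the affine space
\[
\{\omega(s)\}\times\bigl(z(s)+\omega(s)W_\C\bigr)\subseteq Z
\]
meets $U$, and then $\dim\omega(s)W_\C\leq\dim Y\leq1$. By continuation this inequality holds on every fiber. As $\omega(s)$ is injective on $V_\R$, either $W=0$, or $\dim W=2$ and $\omega(s)W_\R$ is a complex line on every fiber. In both cases the orthogonal projection with kernel $W$ is rational, commutes with monodromy and is $\C$-linear. By (c), a positive multiple $\chi$ of it lies in $R$ and satisfies $\chi y\in\Z^{2g}$.

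By \eqref{eq:fixed}, the function $\ell=\chi(z+\omega y)$ continues to a single-valued logarithm of $\chi\phi P$ on $S(\C)$. For $n\geq1$, the section $\exp(\ell/n)$ is algebraic, being a holomorphic section of the finite \'etale cover $[n]^{-1}(\chi\phi P)\to S$. So $\chi\phi P$ is divisible by every $n$, and by (d) it is a constant section. It has a zero, so it vanishes. Now \eqref{eq:free} gives $\chi\phi=0$, that is, $\phi V\subseteq W$. This is impossible since $\dim\phi V\geq4$.
\end{proof}

\section{O-minimality and zeros of sections}\label{sec:count}

In this section the implied constants may depend on the data of Section \ref{sec:red} and on a disc $D$, but not on $\phi$.

\begin{proposition}\label{prop:count}
Let $\epsilon>0$. For every $\phi\in R$ of rank at least $2$, the section $\phi P$ has $\ll_\epsilon\|\phi\|^\epsilon$ zeros in $D$.
\end{proposition}

We work in the o-minimal structure $\R_{\mathrm{an}}$, in which $u|_D$ is definable, and use two facts about a definable family of subsets of $\R^n$. The cardinalities of its finite members are bounded \cite[4.4]{DM}. By the Pila--Wilkie theorem \cite[Theorem 1.9]{PW}, for each $\epsilon>0$ there is a constant $\gamma$ such that every member containing no semialgebraic set of positive dimension has at most $\gamma T^\epsilon$ integer points of norm at most $T$, for all $T\geq1$.

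\begin{proof}[Proof of Proposition \ref{prop:count}]
We may suppose that $\phi P$ has a zero. Its zeros in $D$ are the points $s$ with $\phi u(s)\in\Z^{2g}$, and $|\phi u(s)|\ll\|\phi\|$. The sets $\alpha u(D)$, for $\alpha\in R_\R$, form a definable family. A semialgebraic set of positive dimension contains an arc of an algebraic curve, so by Lemma \ref{lem:arc} there is no such set in $\phi u(D)$. Hence $\phi u(D)$ contains $\ll_\epsilon\|\phi\|^\epsilon$ integer points $b$.

For each $b$ the set $\{s\in D:\phi u(s)=b\}$ is finite, again by Lemma \ref{lem:arc}. These sets belong to a definable family with parameters in $R_\R\times\R^{2g}$, so their cardinalities are bounded independently of $\phi$ and $b$.
\end{proof}

\section{Small relations on a fixed fiber}\label{sec:small}

Fix a disc $D$ and a number $H\geq1$. Throughout this section $s\in D$ is an algebraic point with $h(s)\leq H$, and $d=[k(s):\Q]$. The constants, and the meaning of ``$d$ is large'', depend on $D$, $H$ and the data of Section \ref{sec:red}, but not on $s$. Let $r$ be the rank of the lattice $R\times\Z^{2g}$.

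\begin{proposition}\label{prop:small}
If $s\in\Sigma$ and $d$ is large, then $\phi P(s)=0$ for some $\phi\in R$ with $\rk\phi\geq2$ and $\|\phi\|\ll d^{6r}$.
\end{proposition}

The proof needs two lemmas. The first will let us separate $2^m$ points by products of only $m+1$ coordinates.

\begin{lemma}\label{lem:span}
On $\cA_s$, the products $\prod_{j=0}^m[2^j]^*\sigma_{l_j}$, with $0\leq l_j\leq N$, span the global sections of
\[
M_m=\bigotimes_{j=0}^m[2^j]^*L\cong L^{1+4+\dots+4^m}.
\]
\end{lemma}

\begin{proof}
We use the Castelnuovo--Mumford lemma \cite[Theorem 1.8.5]{Laz}: if a coherent sheaf $\cF$ satisfies $H^i(\cF\otimes L_0^{-i})=0$ for all $i>0$, then $H^0(\cF)\otimes H^0(L_0^a)\to H^0(\cF\otimes L_0^a)$ is onto for all $a\geq0$. It applies to $\cF=[2]_*L$, because $H^i(\cF\otimes L_0^{-i})=H^i(L_0^{4g+1-4i})$ and the latter bundle is ample for $i\leq g$. Since $M_{m-1}$ is a power of $L_0$, the projection formula shows that
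\[
H^0(L)\otimes[2]^*H^0(M_{m-1})\longrightarrow H^0(L\otimes[2]^*M_{m-1})=H^0(M_m)
\]
is onto. The claim follows by induction on $m$.
\end{proof}

\begin{lemma}\label{lem:gap}
Suppose that $d$ is large, and let $x=\exp_s(v)$ be a point of $\cA_s(k(s))$ with $\hh(x)\leq d^{-10}$ and $|v|\leq d^{-5}$. Then $x=0$.
\end{lemma}

\begin{proof}
Put $\xi_l=\sigma_l/\sigma_0$. As $D$ is compact, there are $\eta>0$ and $\gamma\geq1$, independent of $s$, such that on the ball of radius $\eta$ the map $\exp_s$ is injective, avoids the zeros of $\sigma_0$, and satisfies $|\xi_l\circ\exp_s|\leq\gamma$. Choose $n=2^m$ with $d^2\leq n<2d^2$. For $1\leq i\leq n$, $0\leq j\leq m$ and complex $t$ with $|t|\leq2$ we have
\begin{equation}\label{eq:small}
|2^jitv|\leq8d^{-1}<\eta,\qquad\hh(2^jix)\leq16d^{-2}\leq1.
\end{equation}

Suppose that $v\neq0$. Then $x,2x,\dots,nx$ are distinct. As $M_m$ is a power of the very ample bundle $L$ with exponent at least $n$, it has a section vanishing at any $n-1$ of these points and not at the remaining one. By Lemma \ref{lem:span} we can therefore choose functions $F_1,\dots,F_n$, each of the form $y\mapsto\prod_{j=0}^m\xi_{l_j}(2^jy)$, such that
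\[
\Delta(t)=\det\bigl(F_\nu(\exp_s(itv))\bigr)_{1\leq i,\nu\leq n}
\]
does not vanish at $t=1$.

The number $\Delta(1)$ lies in $k(s)$. Estimating it row by row at each place, and using \eqref{eq:ST} and \eqref{eq:small}, we get
\[
h(\Delta(1))\leq\log n!+\sum_{i=1}^n\sum_{j=0}^mh(2^jix)\ll n\log n.
\]
On the other hand, $\Delta$ is holomorphic on $|t|\leq2$ and bounded there by $n!\gamma^{n(m+1)}$. Its $i$-th row is $\sum_{a\geq0}(it)^ac_a$, with vectors $c_a\in\C^n$ independent of $i$. In the multilinear expansion only terms with $n$ distinct indices $a$ survive, so $\Delta$ vanishes at $0$ to order at least $\binom n2$. Liouville's inequality and the Schwarz lemma give
\[
-d\,h(\Delta(1))\leq\log|\Delta(1)|\leq-\binom n2\log2+O(n\log n).
\]
Thus $n\ll d\log n$, so $d\ll\log d$. This is false for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
For each fixed $\alpha\in R$ we have $h(\alpha P(s))\ll_\alpha h(s)+1$. Applying this and \eqref{eq:ST} to a basis of $R$, and then the triangle inequality for $\hh^{1/2}$, we find
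\[
\hh(\alpha P(s))\ll\|\alpha\|^2\qquad\text{for all }\alpha\in R_\Q.
\]
By Lemma \ref{lem:proj} there is a projector $e\in R_\Q$ of rank at least $2$ with $eP(s)=0$ in $\cA_s(\Qbar)\otimes\Q$. Dirichlet's approximation theorem, applied to $(e,eu(s))\in R_\R\times\R^{2g}$, gives an integer $1\leq q\leq d^{6r}$ and $(\phi,b)\in R\times\Z^{2g}$ with
\[
\|\phi-qe\|\ll d^{-6},\qquad|b-qeu(s)|\ll d^{-6}.
\]
Then $\|\phi\|\ll d^{6r}$. Since $\|\phi/q-e\|\ll d^{-6}$, Lemma \ref{lem:proj} gives $\rk\phi\geq2$. The point $x=\phi P(s)\in\cA_s(k(s))$ has height
\[
\hh(x)=\hh((\phi-qe)P(s))\ll d^{-12},
\]
and its logarithm $v=\omega(s)(\phi u(s)-b)$ satisfies $|v|\ll d^{-6}$. By Lemma \ref{lem:gap}, $x=0$.
\end{proof}

\section{Differences of conjugates and bounded height}\label{sec:height}

The height bound on the constant part comes from a statement about a single curve.

\begin{proposition}\label{prop:diff}
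Let $X$ be a smooth projective curve of genus at least $2$ over $k$, with Jacobian $J$. Consider the points $x\in X(\Qbar)$ for which some algebraic subgroup of $J$ of codimension at least $2$ contains $x-x'$ for all conjugates $x'$ of $x$ over $k$. These points have bounded height.
\end{proposition}

Enlarging $k$ only enlarges this set. So we may embed $X$ in $J$ over $k$ and fix a symmetric ample line bundle $\Theta$ on $J$ over $k$. Until the end of the proof, $\hh$ is the N\'eron--Tate height of $\Theta$ and $\theta$ is its translation-invariant Chern form. Let $\delta:X\times X\to J$ be the difference map. For $\alpha\in\End(J)_\R$ we put $\theta_\alpha=\delta^*\alpha^*\theta$, a semipositive $(1,1)$-form depending continuously on $\alpha$.

\begin{lemma}\label{lem:pos}
Let $e\in\End(J)_\R$ have rank at least $2$. There is a morphism $\pi$ over $\Qbar$ from $X$ onto a curve $Y$ of geometric genus at least $2$ such that
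\[
\int_Z\theta_e^{\dim Z}>0
\]
for every irreducible closed $Z\subseteq X\times X$ which dominates both factors and is not contained in $\{(x,y):\pi(x)=\pi(y)\}$.
\end{lemma}

\begin{proof}
Let $B$ be the largest abelian subvariety of $J$ whose Lie algebra is killed by $e$, and let $X'$ be the image of $X$ in $J/B$. Then $X'-X'$ generates $J/B$, which has dimension at least $2$. So $X'$ is a curve and is not a translate of an elliptic curve, and its stabilizer $T$ is finite. Let $\pi$ be the natural map from $X$ onto its image $Y$ in $(J/B)/T$. As $Y-Y$ generates this abelian variety, $Y$ has geometric genus at least $2$.

Up to a positive factor, $\theta_e=\sqrt{-1}\sum_{l=1}^{\rk e}\beta_l\wedge\overline{\beta_l}$, where $\beta_l=p_1^*\tau_l-p_2^*\tau_l$, the $\tau_l$ are linearly independent holomorphic differentials on $X$, and $p_1,p_2$ are the projections. Since $\tau_1/\tau_2$ is not constant,
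\[
\beta_1\wedge\beta_2=p_1^*\tau_2\wedge p_2^*\tau_1-p_1^*\tau_1\wedge p_2^*\tau_2\neq0.
\]
This settles the case $Z=X\times X$.

Suppose that $Z$ is a curve and the integral vanishes. Then $e$ kills the tangent directions to $\delta(Z)$ at its smooth points. These span the Lie algebra of the abelian subvariety generated by $\delta(Z)-\delta(Z)$, which therefore lies in $B$. So $x-y$ has a constant image $t$ in $J/B$ for $(x,y)\in Z$. As $Z$ dominates both factors, $X'=X'+t$. Hence $t\in T$ and $\pi(x)=\pi(y)$ on $Z$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
Suppose that $x_1,x_2,\dots$ are such points, with $\hh(x_n)\to\infty$. By Poincar\'e reducibility and Lemma \ref{lem:proj}, there are projectors $e_n\in\End(J)_\Q$ of rank at least $2$ such that $e_n(x_n-x')=0$ in $J(\Qbar)\otimes\Q$ for every conjugate $x'$ of $x_n$. Passing to a subsequence, we may assume that $e_n$ converges to some $e$ of rank at least $2$.

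Take $\pi:X\to Y$ from Lemma \ref{lem:pos} and enlarge $k$ so that it is defined over $k$. By Faltings's theorem \cite{Fal}, a curve of geometric genus at least $2$ has finitely many points over a number field. So $\pi(x_n)\notin Y(k)$ for large $n$, and $x_n$ has a conjugate $y_n$ with $\pi(y_n)\neq\pi(x_n)$. We have $\hh(y_n)=\hh(x_n)$. Moreover $\hh(\alpha x)\ll\|\alpha\|^2\hh(x)$ for all $\alpha\in\End(J)_\Q$ and $x\in J(\Qbar)$, as one sees on a basis of $\End(J)$. Hence, with $\gamma$ independent of $m$ and $n$,
\begin{equation}\label{eq:upper}
\hh(e_m(x_n-y_n))=\hh((e_m-e_n)(x_n-y_n))\leq\gamma\|e_m-e_n\|^2\,\hh(x_n).
\end{equation}

Passing to a subsequence again, we may assume that the Zariski closure $Z$ of the pairs $(x_n,y_n)$ is irreducible. It dominates both factors because the heights tend to infinity, so Lemma \ref{lem:pos} applies to it. Let $N_m=\delta^*e_m^*\Theta$, a $\Q$-line bundle with Chern form $\theta_{e_m}$ and height $\hh(e_m(x-y))$. Let $M=p_1^*\Theta+p_2^*\Theta$, an ample bundle on $X\times X$ with height $\hh(x)+\hh(y)$. If $Z$ is a surface, the non-zero semipositive form $\theta_e$ has positive intersection with $M$. By the lemma and continuity, there is thus a rational $\epsilon>0$ such that, for all large $m$,
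\[
\begin{cases}
(N_m-\epsilon M)\cdot Z>0&\text{if $Z$ is a curve,}\\
(N_m-\epsilon M)^2>0\ \text{ and }\ (N_m-\epsilon M)\cdot M>0&\text{if }Z=X\times X.
\end{cases}
\]
By Riemann--Roch, a positive multiple of $N_m-\epsilon M$ has a non-zero section on $Z$. Its height is then bounded below outside a proper closed subset of $Z$. So, for each large $m$,
\begin{equation}\label{eq:lower}
\hh(e_m(x_n-y_n))\geq2\epsilon\,\hh(x_n)-O_m(1)
\end{equation}
for infinitely many $n$. Letting $n\to\infty$ in \eqref{eq:upper} and \eqref{eq:lower} gives $2\epsilon\leq\gamma\|e_m-e\|^2$, which is false for large $m$.
\end{proof}

\begin{corollary}\label{cor:height}
The set $\Sigma$ has bounded height.
\end{corollary}

\begin{proof}
Let $\phi P(s)=0$ with $\rk\phi\geq2$. There are no non-zero homomorphisms between $\cA_0$ and $\cA_1$, so we can write $\phi=(\phi_0,\phi_1)$ and $P=(P_0,P_1)$. Since $\cA_1$ has no constant part, Silverman's theorem \cite[Theorem C]{Sil} says that specialization of its sections is injective outside a subset of $S(\Qbar)$ of bounded height. If $\phi_1\neq0$, then $\phi_1P_1$ is a non-zero section vanishing at $s$, and $s$ lies in this subset.

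If $\phi_1=0$, then $\rk\phi_0\geq2$. Let $X$ be the smooth completion of $S$ and $J$ its Jacobian. The map $\phi_0P_0$ extends to a $k$-morphism $f:X\to A_0$, which induces a homomorphism $f_*:J\to A_0$ with $f_*(x-y)=f(x)-f(y)$. Since $f(s)=0$, we have $f(X)\subseteq f_*(J)$. An endomorphism of $A_0$ which kills $f_*(J)$ therefore kills $\phi_0P_0$, and by \eqref{eq:free} it kills $\phi_0(A_0)$. By Poincar\'e reducibility, $f_*(J)\supseteq\phi_0(A_0)$. Thus $\ker f_*$ has codimension at least $2$ in $J$; in particular $X$ has genus at least $2$. As $f$ vanishes at every conjugate $s'$ of $s$, this kernel contains all the differences $s-s'$, and Proposition \ref{prop:diff} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:section}}

By Corollary \ref{cor:height} there is $H\geq1$ with $h(s)\leq H$ for all $s\in\Sigma$. By Northcott's theorem it remains to bound $d=[k(s):\Q]$.

The point $s$ has $d/[k:\Q]$ conjugates $s'$ over $k$. They satisfy $\sum_{s'}\log^+|s'|\leq dH$, where $|\cdot|$ is the maximum norm of the affine space containing $S$. So at least half of them lie in the compact set
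\[
\{s'\in S(\C):\ \log^+|s'|\leq2H[k:\Q]\}.
\]
Cover this set once and for all by finitely many discs. One of them, say $D$, contains $\gg d$ conjugates of $s$, and we may assume that $s$ is among them.

If $d$ is large, Proposition \ref{prop:small} gives $\phi\in R$ of rank at least $2$ with $\phi P(s)=0$ and $\|\phi\|\ll d^{6r}$. The section $\phi P$ is defined over $k$, so it vanishes at all conjugates of $s$. Proposition \ref{prop:count}, with $\epsilon=1/(12r)$, yields
\[
d\ll\|\phi\|^{1/(12r)}\ll d^{1/2}.
\]
Hence $d$ is bounded. This proves Theorem \ref{thm:section}, and with it Theorem \ref{thm:main}.\qed

\begin{remark}\label{rem:mordell}
Faltings's theorem was used only for the constant part, and a well-known construction recovers it from Theorem \ref{thm:main}. Let $X$ be a curve of genus at least $2$ embedded in its Jacobian $J$ over $k$. Choose $Q\in J(k)^n$ whose coordinates generate a subgroup of finite index in $J(k)$, and replace it by a multiple so that the Zariski closure $B$ of $\Z Q$ is connected. The section $x\mapsto(x,Q)$ of the constant abelian scheme over $X$ with fiber $J\times B$ satisfies the hypothesis of Theorem \ref{thm:main}. Every $x\in X(k)$ satisfies a relation $ax=\sum a_iQ_i$ with integers $a\neq0$ and $a_i$, and this defines a subgroup of codimension $\dim J\geq2$.
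\end{remark}

\end{document}
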